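\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\title{On the exact chromatic number of random subgraphs of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Kneser graph $KG_{n,k}$ joins two $k$-subsets of $[n]$ when they are disjoint. By a theorem of Lov\'asz, its chromatic number is $n-2k+2$. Let $KG_{n,k}(p)$ be obtained by keeping each edge independently with a fixed probability $p$. We prove that w.h.p.\ the chromatic number of $KG_{n,k}(p)$ is exactly $n-2k+2$ whenever $0.81\log_2\log_2 n\le k\le n/2$. This answers a question of Kupavskii. The range is optimal up to the constant, which cannot be replaced by $1/2$. For random Schrijver graphs we show that the chromatic number drops by a bounded amount as soon as $k$ is a positive power of $\ln n$, and that such a condition is necessary.
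\end{abstract}

\section{Introduction}

For $n\ge 2k$, the Kneser graph $KG_{n,k}$ has the $k$-subsets of $[n]=\{1,\ldots,n\}$ as vertices and the pairs of disjoint sets as edges. Lov\'asz \cite{Lov} confirmed Kneser's conjecture that $\chi(KG_{n,k})=n-2k+2$. A set is \emph{stable} if it has no two cyclically consecutive elements. The stable $k$-sets induce the Schrijver graph $SG_{n,k}$, and Schrijver \cite{Sch} proved that $\chi(SG_{n,k})=n-2k+2$ as well.

For a graph $H$, let $H(p)$ be the random spanning subgraph that keeps each edge independently with probability $p$. In a wide range of parameters, $KG_{n,k}(p)$ has exactly the same independence number as $KG_{n,k}$, see \cite{BNR,BBN,DK}. The chromatic number was first considered by Kupavskii \cite{Kup1}. Let us call $n-2k+2-\chi$ the \emph{drop}. He showed that, for fixed $p$ and $\ell$, the drop for both $SG_{n,k}(p)$ and $KG_{n,k}(p)$ is w.h.p.\ at most $2\ell$ if $k\gg n^{3/(2\ell)}$, and at most $2$ if $n-2k\ll\sqrt n$. He asked whether the drop for $KG_{n,k}(1/2)$ is w.h.p.\ zero for some $k=k(n)$, and expected this to hold in a wide range.

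Alishahi and Hajiabolhassan \cite{AH} enlarged the range for Kneser graphs. Kupavskii \cite{Kup2} then proved that, for both families and $\ell\ge2$, the drop is at most $2\ell$ once $k\ge C(n\ln n)^{1/\ell}$. To our knowledge this is still the best bound of its kind for Schrijver graphs. The strongest results for Kneser graphs are due to Kiselev and Kupavskii \cite{KK}. They found the order of the drop for fixed $k$, and proved that w.h.p.
$$\chi(KG_{n,k}(1/2))\ge n-2k-10\qquad\text{if}\quad k\ge(1+\eps)\log_2\log_2n.$$

The bounded-drop results pass from $k$-sets to $(k+\ell)$-sets with $\ell\ge1$, which costs at least two colors. In this paper we show that for Kneser graphs nothing has to be lost, in a range slightly larger than that of \cite{KK}.

\section{The main theorems}

Throughout the paper $p\in(0,1)$ is fixed and $k=k(n)\le n/2$.

\begin{thm}\label{main}
{\rm 1.} If $k\ge0.81\log_2\log_2n$, then w.h.p.\ $\chi(KG_{n,k}(p))=n-2k+2$.

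{\rm 2.} If $k\le\frac12\log_2\log_2n$, then w.h.p.\ $\chi(KG_{n,k}(p))<n-2k+2$.
\end{thm}

\begin{thm}\label{schr} Fix a positive integer $\ell$.

{\rm 1.} If $\ell\ge7$ and $k^{2\ell-13}\gg\ln n$, then w.h.p.\ $\chi(SG_{n,k}(p))\ge n-2k+2-2\ell$.

{\rm 2.} If $k^\ell\ll\ln n$, then w.h.p.\ $\chi(SG_{n,k}(p))\le n-2k+1-\ell$.
\end{thm}

\textbf{Remark 1.} If $k\sim(\ln n)^\alpha$ with fixed $0<\alpha<1$, the drop for $SG_{n,k}(p)$ thus lies between $1/\alpha$ and $1/\alpha+15$, while the drop for $KG_{n,k}(p)$ is zero. The second parts of both theorems use a simple construction from \cite{Kup2}. They are included to show how sharp the first parts are.

\medskip
\textbf{Remark 2.} We write $f\ll g$ or $g\gg f$ if $f/g\to0$, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$. Implicit constants may depend on $p$. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. For $U\subset[n]$, we denote by $G[U]$ the subgraph of $G$ induced by the vertices contained in $U$.

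\medskip
The core of the paper is the following estimate.

\begin{thm}\label{core} If $k$ is sufficiently large and $2k\le n\le k^6$, then
$$P\bigl(\chi(KG_{n,k}(p))\le n-2k+1\bigr)\le\exp(-2.36^k).$$
\end{thm}

Larger $n$ are reduced to $n=k^6$ by the next lemma. For $KG_{n,k}(1/2)$ this reduction is due to Kiselev and Kupavskii \cite{KK}. In Section~\ref{secred} we give a proof that covers all fixed $p$ and both families.

\begin{lem}\label{red} Let $G$ be $KG_{n,k}(p)$ or $SG_{n,k}(p)$, where $n>k^6$ and $\ln n\le3^k$. Then w.h.p.\ there is a set $U\subset[n]$ of size $k^6$ with $\chi(G[U])\le\chi(G)-(n-k^6)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
In the first part we have $\ln n\le2^{k/0.81}\le2.354^k$. If $n\le k^6$, we apply Theorem~\ref{core}. Otherwise, by Lemma~\ref{red}, it is enough to exclude a set $U$ of size $k^6$ with $\chi(G[U])\le k^6-2k+1$. Such a set exists with probability at most $\exp(k^6\,2.354^k-2.36^k)\to0$.

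For the second part, note that if an $m$-set spans no edge of $G$, then $\chi(G)\le n-m+1$. Indeed, give its subsets one color, and color every other vertex by one of its elements outside this set. A $2k$-set spans $\frac12\binom{2k}k\ll\ln n$ edges of $KG_{n,k}$, so it spans no edge of $G$ with probability $n^{-o(1)}$. Among $\sqrt n$ disjoint $2k$-sets, w.h.p.\ one has this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schr}]
Suppose that $G=SG_{n,k}(p)$ is properly colored with $n-2k+1-2\ell$ colors, and put $h=\min(n,k^6)$. By Lemma~\ref{red}, we may assume that some $G[U]$ with $|U|=h$ is properly colored with $h-2k+1-2\ell$ colors. Subsets that are stable in the cyclic order of $U$ are stable in $[n]$. As in \cite{Kup2}, give each such $(k+\ell)$-subset the most frequent color of its $k$-subsets. By Schrijver's theorem, two disjoint $(k+\ell)$-sets get the same color. We can therefore choose $t=\lceil\binom{k+\ell}k/k^6\rceil$ vertices in each of them with no edge of $G$ in between. The probability that such a configuration exists is at most
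$$n^{2(k+\ell)}\binom{k+\ell}k^{2t}\exp(-pt^2).$$
This tends to $0$, because $t\ge k^{\ell-6}/\ell!$.

For the second part, take an interval of length $2k+\ell$. An edge of $SG_{n,k}$ inside it omits $\ell$ elements and alternates on each of the at most $\ell+1$ remaining subintervals. So the interval spans $O(k^\ell)\ll\ln n$ edges, and we conclude as in the previous proof.
\end{proof}

\section{Proof of Theorem \ref{core}}

For $n=2k$ the probability in question equals $(1-p)^{\binom{2k}k/2}$, so we assume that $D=n-2k\ge1$. Put $G=KG_{n,k}(p)$. In this section an \emph{edge} is an edge of $KG_{n,k}$, while the words \emph{adjacent} and \emph{neighbor} refer to $G$.

The plan is as follows. A proper coloring of $G$ with $D+1$ colors defines an odd map to $\R^D$, and the Borsuk--Ulam argument produces a large connected set $z$ of edges. We show that, wherever $G$ looks typical, an edge of $z$ forces the coloring to be rigid around it, and that this rigidity leads to a contradiction. Hence $G$ is atypical all along $z$, which is very unlikely.

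Several ingredients are borrowed. Lemma~\ref{topo} adapts the homotopy proof of the Borsuk--Ulam theorem (see \cite[Section 2.2]{Mat}), and the count of alternating edges goes back to Ky Fan \cite{Fan}. Popular colors in supersets are used in \cite{Kup1,Kup2}, and averaging over orders of $[n]$ is used in \cite{KK}. The structure found in Lemma~\ref{rigid} resembles the one in Chen's theorem \cite{Chen} on optimal colorings of $KG_{n,k}$.

\subsection{A parity argument}

A \emph{cell} is a pair $(A,B)$ of disjoint subsets of $[n]$ with $|A|,|B|\ge k$. Cells are ordered by inclusion in both coordinates. The smallest cells are the oriented edges. We regard $(A,B)$ and $(B,A)$ as the same edge, and fix an orientation when convenient. A cell $(A,B)$ contains $\binom{|A|}k\binom{|B|}k$ edges. The \emph{distance} between edges $(A,B)$ and $(A',B')$ is $\max(|A\setminus A'|,|B\setminus B'|)$, minimized over the orientations. This is a metric, and a ball of radius $r$ has at most $n^{4r}$ edges.

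Given a linear order on $[n]$, the \emph{word} of $(A,B)$ is obtained by listing $A\cup B$ in this order and writing $+$ for elements of $A$ and $-$ for elements of $B$. A \emph{run} is a maximal block of equal letters. Deleting a letter reduces the number of runs by $0$, $1$ or $2$. A word, or an edge, is \emph{alternating} if all its runs have length $1$. We use the following observation.

\begin{itemize}
\item[(F)] Let $w$ be a nonempty alternating word, and let $w'$ be one letter longer. The number of positions of $w'$ whose deletion leaves $w$ is $1$ if $w'$ is alternating, and is $0$ or $2$ otherwise.
\end{itemize}

For disjoint $(k-1)$-sets $A',B'$, let $\Sigma(A',B')$ be the set of all edges $(A'+x,B'+y)$. A set of edges is \emph{even} if it meets every $\Sigma(A',B')$ in an even number of edges. It is \emph{essential} if it is even and, for some order, has an odd number of alternating edges.

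\begin{lem}\label{path} Let $z$ be essential, and fix any order. Then $z$ contains an alternating edge $e$ and, for every integer $0\le r\le k/2$, an edge at distance exactly $r$ from $e$.
\end{lem}
\begin{proof}
We first show that, for an even set, the parity of the number of alternating edges does not depend on the order. Interchange two consecutive elements $u,v$. The edges that are alternating in exactly one of the two orders are the edges $(A'+u,B'+v)$ for which the word of $(A',B')$ is alternating. We claim that they form the sum modulo $2$ of the sets $\Sigma(A''+u,B''+v)$, where $(A'',B'')$ ranges over the pairs of disjoint $(k-2)$-sets that avoid $u,v$ and have the word $+-\cdots+-$. Indeed, the edge $(A'+u,B'+v)$ is counted once for each way to obtain this word from that of $(A',B')$ by deleting a plus and then a minus. Applying (F) twice, we see that the number of ways is odd exactly when the word of $(A',B')$ is alternating. The claim follows, and with it the invariance.

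Join two edges of $z$ if they are at distance $1$. Any two edges of one set $\Sigma(A',B')$ are at distance $1$, so every component is even. Hence some component $z'$ is essential, and it has an alternating edge for every order. Let $e=(A,B)\in z'$ be alternating in the given order, and let $f\in z'$ be alternating in an order that begins with $A$. Each side of $f$ has at most $\lceil k/2\rceil$ elements of $A$, so $f$ is at distance at least $\lfloor k/2\rfloor$ from $e$. A path from $e$ to $f$ in $z'$ gives all the required distances.
\end{proof}

For a cell $C=(A,B)$, let $F_C$ be the face of the cube $[-1,1]^n$ on which the coordinates in $A$ equal $1$ and those in $B$ equal $-1$. Let $X$ be the union of these faces. Its maximal faces are the $D$-dimensional cubes $F_e$, where $e$ is an oriented edge. The simplices of the barycentric subdivision of $X$ correspond to chains of cells.

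\begin{lem}\label{topo} Let $g:X\to\R^D$ be odd and affine on the simplices of this subdivision. There is an essential set $z$ such that, for every $e\in z$, the restriction of $g$ to $\partial F_e$ either has a zero or is not null-homotopic in $\R^D\setminus\{0\}$.
\end{lem}
\begin{proof}
Take the barycentric subdivision of the cell complex $X\times[0,1]$. Choose a map to $\R^D$ that is affine on its simplices, is odd in the first variable, and has generic values at the vertices. We choose it very close to $g$ on $X\times\{1\}$, and very close to the projection $x\mapsto(x_{2k+1},\ldots,x_n)$ on $X\times\{0\}$. No simplex has two opposite vertices, so the zero set avoids all simplices of dimension less than $D$ and meets each $F_e\times[0,1]$ in paths and circles.

For $i=0,1$, let $z_i$ be the set of edges $e$ for which $F_e\times\{i\}$ contains an odd number of zeros. Put $z=z_1$. If $e\in z$ and $g$ has no zero on $\partial F_e$, then $g|_{\partial F_e}$ has odd degree, so it is not null-homotopic.

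The set $z_0$ consists of the edges $(A,B)$ with $A\cup B=[2k]$. It meets each $\Sigma(A',B')$ in $0$ or $2$ edges and has exactly one alternating edge, so it is essential. Each path has two ends, so the boundary of $F_e\times[0,1]$ contains an even number of zeros. Therefore $z_0+z_1$ is a sum modulo $2$ of sets of the form ``all edges of $C$'', where $C$ is a cell with $2k+1$ elements. Such a set meets each $\Sigma(A',B')$ in $0$ or $2$ edges. By (F), applied to both alternating words of length $2k$, it has an even number of alternating edges. Hence $z$ is essential.
\end{proof}

\subsection{The random graph and the choice of an order}

Put
$$s=21,\quad L=2s+4,\quad q_0=(s+1)L+1,\quad \eps=p^2/50,\quad\theta=n^{-3},\quad\rho=\lceil\sqrt k\rceil.$$
A cell $(A,B)$ is \emph{shallow} if $|A|,|B|\le k+s+1$. A shallow cell with $|B|>k$ is \emph{blocked} if, for some $1\le q\le q_0$, there are $q$ distinct $k$-subsets of $A$ with fewer than $\frac12p^q\binom{|B|}k$ common neighbors inside $B$. By Chernoff's inequality, a given cell is blocked with probability at most $k^{O(1)}\exp\bigl(-p^{q_0}\binom{|B|}k/8\bigr)$.

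For an edge $e=(A,B)$, put $R=R(e)=[n]\setminus(A\cup B)$. We call $e$ \emph{good} if the following hold for both of its orientations.

\begin{itemize}
\item[(G1)] No blocked cell contains $e$.
\item[(G2)] Let $A_1\subset A$ and $B_1\subset B$ satisfy $|A_1||B_1|\ge\eps^2k^2$, and let $I(a),J(b)\subset R$ be sets of size at most $3$, for $a\in A_1$ and $b\in B_1$. Then there are $a\in A_1$ and $b\in B_1$ such that $A-a+x$ is adjacent to $B-b+y$ for all distinct $x\in I(a)+b$ and $y\in J(b)+a$.
\item[(G3)] Let $B_1\subset B$ and $y:B_1\to R$. Let $\Pi$ be the set of pairs $\{b,b'\}\subset B_1$ with $y(b)\ne y(b')$. If $|\Pi|\ge\eps k^2$, then $B-b-b'+y(b)+y(b')$ is adjacent to $A$ for at least $p|\Pi|/2$ of these pairs.
\end{itemize}

There are $k^{O(1)}$ shallow cells containing $e$, so (G1) fails with probability $\exp(-\Omega(k))$. In (G2), different pairs $(a,b)$ involve disjoint sets of at most $16$ edges, so it fails with probability at most $2\cdot4^kn^{6k}(1-p^{16})^{\eps^2k^2}$. By Chernoff's inequality, (G3) fails with probability at most $2n^k\exp(-p\eps k^2/8)$. Thus an edge fails to be good with probability $\exp(-\Omega(k))$. This event depends only on the edges within distance $s+1$.

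An edge is \emph{dangerous} if, for some orientation, one of the following holds.

\begin{itemize}
\item[(D1)] It lies in a blocked cell $(A,B)$ with $|B|=k+2$.
\item[(D2)] It lies in a shallow cell $(A,B)$ that has $k^2$ vertices inside $A$ and $k^2$ vertices inside $B$ with no adjacencies between the two groups.
\item[(D3)] Within distance $\rho+2$ of it there are $\lfloor\rho/50\rfloor$ edges that are not good and whose pairwise distances exceed $2s+2$.
\end{itemize}

These events have probabilities at most
$$\exp(-\Omega(k^2)),\qquad k^{O(k^2)}\exp(-pk^4),\qquad\bigl(n^{4\rho+8}\exp(-\Omega(k))\bigr)^{\lfloor\rho/50\rfloor},$$
respectively. Thus an edge is dangerous with probability $\exp(-\Omega(k^{3/2}))$. This event depends only on the edges within distance $2\rho$.

\begin{lem}\label{order} With probability at least $1-\exp(-2.36^k)$ there is an order on $[n]$ such that, in every cell with at least $2k-5\rho$ runs, the proportion of dangerous edges is less than $\theta^2/4$.
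\end{lem}
\begin{proof}
A ball of radius $4\rho$ has $\exp(o(k))$ edges. So if more than $2.365^k$ edges are dangerous, we can greedily select $m=\lceil2.36^k\rceil$ of them with pairwise distances greater than $4\rho$. By independence, this has probability at most $\bigl(n^{2k}\exp(-\Omega(k^{3/2}))\bigr)^m\le\exp(-m)$.

Suppose now that at most $2.365^k$ edges are dangerous, and choose the order at random. Consider a cell with $2k+r$ elements that violates the conclusion. It has at least $\binom{k+r}k$ edges, since $\binom{k+a}k\binom{k+b}k\ge\binom{k+a+b}k$. Each of them has at least $2k-5\rho-2r$ runs. The word of a fixed oriented edge is uniformly distributed over $\binom{2k}k$ words, and at most $2\sum_{i\le5\rho+2r}\binom{2k}i$ words have that many runs. By Markov's inequality, such a cell exists with probability at most
\begin{equation}\label{markov}
\frac{8\cdot2.365^k}{\theta^2\binom{2k}k}\cdot\frac{\sum_{i\le5\rho+2r}\binom{2k}i}{\binom{k+r}k}.
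\end{equation}
For $r=\delta k\le k/2$, the second fraction is at most $\exp(k\varphi(\delta)+o(k))$, where
$$\varphi(\delta)=-\delta\ln\delta-2(1-\delta)\ln(1-\delta)-(1+\delta)\ln(1+\delta).$$
We have $\varphi'(\delta)=\ln\frac{(1-\delta)^2}{\delta(1+\delta)}$, so the maximum of $\varphi$ is $\varphi(1/3)=\ln\frac{27}{16}$. For $r>k/2$ the numerator is at most $4^k$, and the bound for $\delta=1/2$ applies. Hence (\ref{markov}) is at most $\bigl(2.365\cdot\frac{27}{64}+o(1)\bigr)^k$. As $2.365<\frac{64}{27}$, the sum over $r\le n$ is less than $1$.
\end{proof}

From now on we fix $G$ and an order as in Lemma~\ref{order}. It remains to show that $G$ has no proper coloring with $D+1$ colors. We call an edge \emph{clean} if it is good and has at least $2k-5\rho$ runs. Note that Lemma~\ref{order} applies to every cell that contains a clean edge.

\subsection{The map defined by a coloring}

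Suppose that $c$ is a proper coloring of $G$ with colors $0,\ldots,D$. The \emph{colors of} a set $A$ with $|A|\ge k$ are the colors of its $k$-subsets. We call $A$ \emph{small} if $|A|\le k+s$, and \emph{large} otherwise. We assign \emph{labels} to $A$ as follows.

\begin{itemize}
\item If $A$ is small and has fewer than $L$ colors, all of them are labels.
\item If $A$ is small and has at least $L$ colors, some $L$ of them are labels.
\item If $A$ is large, the labels are the colors used on at least $\theta\binom{|A|}k$ of its $k$-subsets.
\end{itemize}

Every set has a label. Let $\mu(A)\in\R^{D+1}$ be a probability vector whose support is the set of labels of $A$. We choose these vectors independently and uniformly at random. Since $L-1$ vectors cannot span an $L$-dimensional coordinate subspace, the following holds almost surely, and we fix such a choice.

\begin{itemize}
\item[(L)] If a small set $A$ has $L$ labels, then $\mu(A)$ is not a linear combination of $L-1$ or fewer vectors $\mu(A')$ with $A'\ne A$.
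\end{itemize}

Define $g$ at the center of $F_{(A,B)}$ as $\mu(A)-\mu(B)$, and extend it affinely to the simplices. This is an odd map from $X$ to the hyperplane of vectors with zero sum, which we identify with $\R^D$. Let $z$ be given by Lemma~\ref{topo}.

\begin{lem}\label{cancel} Let $e=(A,B)$ be clean, and let $(A_1,B_1)\subset\cdots\subset(A_t,B_t)$ be cells containing $(A,B)$. Let $Y\subset R$ with $|Y|\le1$, and let $S\subset A\cup Y$ and $T\subset B\cup Y$ be $k$-sets. Suppose that
\begin{equation}\label{rel}
\sum_i\alpha_i\mu(A_i)+\lambda\mu(S)=\sum_i\alpha_i\mu(B_i)+\lambda\mu(T),
\end{equation}
where all $\alpha_i>0$ and $\lambda\ge0$. If $Y\cap B_t=\emptyset$, then $B_t=B$. Likewise, if $Y\cap A_t=\emptyset$, then $A_t=A$.
\end{lem}
\begin{proof}
By (\ref{rel}), every label of $B_t$ is either $c(S)$ or a label of some $A_i$. We first show that $B_t$ is small, with no assumption on $Y\cap B_t$. Suppose that it is large.

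Assume that $B_t$ shares a label with a large set $A_i$. Choose $(k+s)$-subsets of $A_i$ and $B_t$ independently at random. With probability at least $\theta^2/4$, each of them has at least $\frac\theta2\binom{k+s}k$ vertices of this color. This number is at least $k^2$, because $\theta\ge k^{-18}$. In that case all edges between the two subsets are dangerous by (D2). So at least a $\theta^2/4$ proportion of the edges of $(A_i,B_t)$ are dangerous, contrary to Lemma~\ref{order}.

Now let $A'$ be the union of $A$, $Y$ and the small sets $A_i$, and put $B'=B_t\setminus Y$. There are at most $s+1$ distinct small sets $A_i$. Hence $B_t$ has at most $q_0$ labels, and for each of them we can choose a $k$-subset of $A'$ of that color. The color of a common neighbor of the chosen sets is not a label of $B_t$. So the number of their common neighbors inside $B'$ is at most
$$n\theta\binom{|B_t|}k\le\frac1n\binom{|B'|}k.$$
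For at least half of the $(k+2)$-sets $B''\subset B'$, the proportion of common neighbors inside $B''$ is then at most $2/n<p^{q_0}/2$, and the cell $(A',B'')$ is blocked. By (D1), at least half of the edges of $(A',B')$ are dangerous. This again contradicts Lemma~\ref{order}.

Thus $B_t$ is small, and by symmetry so is $A_t$. The relation (\ref{rel}) therefore involves at most $2(s+1)+2=L$ distinct sets, and none of them appears on both sides. By (L), the set $B_t$ has fewer than $L$ labels, so all its colors are labels.

Finally, let $Y\cap B_t=\emptyset$. For each color of $B_t$, choose a $k$-subset of $A_t\cup Y$ of that color. These sets have no common neighbor inside $B_t$. If $B_t\ne B$, then the cell $(A_t\cup Y,B_t)$ is blocked, contrary to (G1). The last assertion is symmetric.
\end{proof}

\begin{lem}\label{rigid} Let $e=(A,B)\in z$ be clean. Then $c(A)=c(B)$. Moreover, there is a bijection $j$ from $R$ to the other $D$ colors such that, for every $x\in R$, both $A+x$ and $B+x$ have exactly the two colors $c(A)$ and $j(x)$. In each of these two sets, at least $pk/2$ vertices have color $j(x)$.
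\end{lem}
\begin{proof}
A zero of $g$ in $F_e$ gives a relation (\ref{rel}) with $\lambda=0$ and $Y=\emptyset$. By Lemma~\ref{cancel}, it can only be the center of $F_e$. So $g|_{\partial F_e}$ has no zero and is not null-homotopic in $\R^D\setminus\{0\}$. It follows that $g$ does vanish in $F_e$, which means that $c(A)=c(B)$. We may call this color $0$. It also follows that $g(\partial F_e)$ meets every ray from the origin.

Let $x\in R$. By (G1), at least $pk/2$ vertices inside $B+x$ are adjacent to $A$ and so have nonzero colors. The same holds for $A+x$. Take any $k$-sets $S\subset A+x$ and $T\subset B+x$ of nonzero colors, and suppose that $c(S)\ne c(T)$. At some point of $\partial F_e$ we have $g=\lambda(\mu(T)-\mu(S))$ with $\lambda>0$. This is a relation (\ref{rel}) with $Y=\{x\}$. The element $x$ misses one of $A_t$ and $B_t$, say $B_t$. Then $B_t=B$ by Lemma~\ref{cancel}. So the coordinate $c(S)$ is zero on the right side of (\ref{rel}) and positive on the left side, a contradiction.

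Hence $A+x$ and $B+x$ have a single nonzero color $j(x)$, the same for both. Suppose that $j(x)=j(y)$ with $x\ne y$. Then $A$ and a $k$-subset of $A+x$ of color $j(x)$ have no common neighbor inside $B+y$, contrary to (G1). So $j$ is injective, and it is a bijection because $|R|=D$.
\end{proof}

\subsection{End of the proof}

\begin{lem}\label{local} Within distance $2$ of any edge of $z$ there is an edge that is not clean.
\end{lem}
\begin{proof}
Suppose that all edges within distance $2$ of $e=(A,B)\in z$ are clean. Then Lemma~\ref{rigid} applies to those of them that lie in $z$. Let $c(A)=c(B)=0$, and let $j$ be the bijection for $e$.

Call $b\in B$ \emph{movable} for $e$ if $(A,B-b+y)\in z$ for some $y\in R$. In this case we fix such an element $y=y(b)$, and note that $c(B-b+y(b))=0$. Call $e$ \emph{right-heavy} if all but at most $\eps k$ elements of $B$ are movable. Movable elements of $A$ and \emph{left-heavy} edges are defined symmetrically. Steps 1 and 2 use only the edges within distance $1$ of $e$, so they also apply to the edges of $z$ at distance $1$ from $e$.

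\medskip
\textbf{Step 1.} \emph{The edge $e$ is right-heavy or left-heavy.}

Suppose not, and let $A_1,B_1$ be the sets of non-movable elements. For $a\in A_1$, put into $I(a)$ two elements $x\in R$ with $c(A-a+x)=0$, or all such elements if there are fewer than two. If the colors of $B+a$ are exactly $0$ and $j(x)$ for some $x\in R$, add this $x$ to $I(a)$ as well. Define $J(b)$ symmetrically, and take the pair $(a,b)$ given by (G2).

Since $z$ is even, it contains a second edge $f=(A-a+x,B-b+y)$ of $\Sigma(A-a,B-b)$. Its two ends have the same color. As $a$ and $b$ are not movable, we have $x\in R+b$ and $y\in R+a$. We show that $x$ and $y$ can be replaced by distinct elements of $I(a)+b$ and $J(b)+a$ so that the two ends still have the same color. This contradicts (G2).

\begin{itemize}
\item If $x=b$ and $y=a$, no change is needed.
\item Let $x\in R$ and $y=a$. The color of $f$ is $0$ or $j(x)$. If it is $0$, replace $x$ by some $x'\in I(a)$ with $c(A-a+x')=0$. If it is $j(x)$, apply Lemma~\ref{rigid} to $f$ and $b\in R(f)$. It shows that $B+a$ has exactly two colors. These must be $j(x)$ and $c(B)=0$, so $x\in I(a)$.
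\item The case $x=b$, $y\in R$ is symmetric.
\item Let $x,y\in R$. The color of $f$ lies in $\{0,j(x)\}\cap\{0,j(y)\}=\{0\}$. The definition of $I(a)$ and $J(b)$ gives distinct $x'\in I(a)$ and $y'\in J(b)$ with $c(A-a+x')=c(B-b+y')=0$.
\end{itemize}

\textbf{Step 2.} \emph{If $e$ is right-heavy, then for every $y\in R$ at least $pk/4$ movable elements $b$ have $y(b)\ne y$. The symmetric statement holds for left-heavy edges.}

Indeed, at least $pk/2$ of the sets $B-b+y$ have color $j(y)\neq0$, and $p/2-\eps\ge p/4$.

\medskip
From now on we assume, by symmetry, that $e$ is right-heavy. For a movable $b$, put $e_b=(A,B-b+y(b))$. Then $R(e_b)=R-y(b)+b$.

\medskip
\textbf{Step 3.} \emph{Every edge $e_b$ is right-heavy.}

Otherwise $e_b$ is left-heavy. Applying Step 2 to $e_b$ and $b\in R(e_b)$, we find at least $pk/4$ elements $a\in A$, each with some $x(a)\in R$ such that $c(A-a+x(a))=0$. By Step 2 for $e$, there are at least $p^2k^2/16$ pairs $(a,b')$ with $b'$ movable for $e$ and $x(a)\ne y(b')$. Split $R$ at random into $R_1$ and $R_2$. For some outcome, the sets $A_1=\{a:x(a)\in R_1\}$ and $B_1=\{b':y(b')\in R_2\}$ satisfy $|A_1||B_1|\ge p^2k^2/64\ge\eps^2k^2$. Now (G2), with $I(a)=\{x(a)\}$ and $J(b')=\{y(b')\}$, gives two adjacent vertices of color $0$, a contradiction.

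\medskip
\textbf{Step 4.} \emph{Let $b,b'$ be movable for $e$, with $y(b)\ne y(b')$. If $b'$ is also movable for $e_b$, then $B-b-b'+y(b)+y(b')$ has color $0$.}

Lemma~\ref{rigid} for $e$ says that the sets $A+u$, $u\in R$, have one nonzero color each, and that every nonzero color occurs exactly once among them. For $e_{b'}$ it says the same about $u\in R-y(b')+b'$. Hence $A+b'$ and $A+y(b')$ have the same nonzero color.

Suppose that $b'$ can be replaced in $e_b$ by $y'\in R(e_b)$ to give an edge of $z$. By the same argument, $A+b'$ and $A+y'$ have the same nonzero color. Both $y'$ and $y(b')$ lie in $R(e_b)$, so $y'=y(b')$ by Lemma~\ref{rigid} for $e_b$. Thus $(A,B-b-b'+y(b)+y(b'))\in z$, and both its ends have color $0$.

\medskip
To finish, apply (G3) to the function $y$ on the movable elements of $B$. There are at least $k/2$ of them, so Step 2 gives $|\Pi|\ge pk^2/16\ge\eps k^2$. Hence at least $p^2k^2/32$ pairs in $\Pi$ give neighbors of $A$. By Steps 3 and 4, at most $\eps k^2=p^2k^2/50$ pairs do so. This is a contradiction.
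\end{proof}

By Lemma~\ref{path}, the set $z$ contains an alternating edge $e$ and, for $1\le i\le\rho/50$, an edge $e_i$ at distance $50i$ from $e$. Every edge within distance $\rho+2$ of $e$ shares at least $2k-2(\rho+2)$ elements with $e$, on the corresponding sides. So it has at least $2k-4(\rho+2)\ge2k-5\rho$ runs. By Lemma~\ref{local}, within distance $2$ of each $e_i$ there is therefore an edge that is not good. The pairwise distances of these edges are at least $46>2s+2$, so $e$ is dangerous by (D3). But $e$ is itself a cell with $2k$ runs, which contradicts Lemma~\ref{order}. Theorem~\ref{core} is proved.

\section{Proof of Lemma \ref{red}}\label{secred}

We follow the plan of \cite{KK}: most color classes are almost stars, and then one of them has to be contained in a star. Put $E=\lceil2k\ln n/p\rceil=O(k3^k)$. Note that $k\to\infty$. If $m\ge k^4$, then at least three quarters of the $k$-subsets of any $m$-set are vertices of $G$, and
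\begin{equation}\label{big}
p^k\binom mk\ge p^k(m/k)^k\ge k^{2k}m^2.
\end{equation}
W.h.p.\ the graph $G$ has the following two properties.

\begin{itemize}
\item[(P1)] Every independent family $\mathcal A$ contains at most $E|\mathcal A|$ disjoint pairs. In particular, if $\mathcal A$ is nonempty, some member is disjoint from at most $2E$ others.
\item[(P2)] Let $V\subset[n]$ with $|V|=m\ge k^4$, and let $S_x$, $x\in V$, be distinct vertices disjoint from $V$. Then at least $\frac14p^k\binom mk$ vertices $T\subset V$ are adjacent to $S_x$ for all $x\in T$.
\end{itemize}

Indeed, (P1) fails with probability at most $\sum_{m\ge1}n^{km}\exp(-pEm)\to0$. In (P2) the events for different $T$ are independent. By Chernoff's inequality and (\ref{big}), it fails with probability at most $\sum_{m\ge k^4}n^{(k+1)m}\exp\bigl(-p^k\binom mk/16\bigr)\to0$.

Let $|U|=h>k^6$, and take an optimal coloring of $G[U]$. It has at most $h$ colors. It suffices to find a nonempty color class whose members share an element $x$. Then $\chi(G[U-x])\le\chi(G[U])-1$, and the lemma follows by iteration.

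Put $i_0=\lceil h/(4k)\rceil$ and $U_h=U$. For $i=h,h-1,\ldots,i_0+1$, we select an element $x_i\in U_i$ and a new nonempty class $\mathcal A_i$ such that at most $4E$ members of $\mathcal A_i$ avoid $x_i$. We then put $U_{i-1}=U_i-x_i$.

At step $i$, the classes selected earlier have at most $4Eh\le\frac14\binom ik$ members inside $U_i$, by (\ref{big}). At most $i$ classes remain, so one of them, $\mathcal A_i$, has at least $\binom ik/(2i)$ members inside $U_i$. By (P1), one of these members meets all but $2E$ of them. Hence one of its elements, $x_i$, lies in $N\ge\binom ik/(4ik)>4E$ of them. A $k$-set that avoids $x_i$ meets at most $k\binom{i-2}{k-2}\le N/2$ of these $N$ sets, because $i\ge8k^4$. If $4E+1$ members of $\mathcal A_i$ avoided $x_i$, they would form more than $2EN\ge E(N+4E+1)$ disjoint pairs with these $N$ sets, contrary to (P1). This completes the step.

In each of the at most $i_0$ classes that were not selected, choose a member that is disjoint from at most $2E$ others. Remove the elements of these members from $U\setminus U_{i_0}$. We obtain a set $V_1$ of size at least $h-(k+1)i_0\ge h/2$. All but at most $4Eh$ vertices $T\subset V_1$ belong to a class $\mathcal A_i$ with $x_i\in T$.

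Suppose that for each $x=x_i\in V_1$ some member $S_x$ of $\mathcal A_i$ avoids $x$. These members are distinct, as their colors differ. Join each $x$ to the elements of $S_x\cap V_1$. The resulting graph on $V_1$ has average degree at most $2k$, so it has an independent set $V$ of size $m\ge h/(4k+2)\ge k^4$. By (P2) and (\ref{big}), more than $4Eh$ vertices $T\subset V$ are adjacent to $S_x$ for all $x\in T$. None of them belongs to a class $\mathcal A_i$ with $x_i\in T$, a contradiction. Hence all members of some $\mathcal A_i$ contain $x_i$, and the lemma is proved.

\section{Discussion}

Theorem~\ref{main} locates, up to a constant factor, the values of $k$ for which the chromatic number is preserved. We were not able to determine the constant.

\begin{prob} Is it true that w.h.p.\ $\chi(KG_{n,k}(p))=n-2k+2$ whenever $k\ge(\frac12+\delta)\log_2\log_2n$, for any fixed $\delta>0$?
\end{prob}

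This is tied to a deterministic question from \cite{KK}. Let $\zeta(n,k)$ be the least number of monochromatic edges in a coloring of $KG_{n,k}$ with $n-2k+1$ colors. The standard coloring gives $\zeta(n,k)\le\frac12\binom{2k}k$. The construction of Kaiser and Stehl\'\i k \cite{KS} gives $\zeta(n,k)\ge(2+o(1))^k$, as observed in \cite{KK}. A fixed coloring with $\zeta$ monochromatic edges is proper for $KG_{n,k}(1/2)$ with probability $2^{-\zeta}$. So Theorem~\ref{core} improves the lower bound to $2.36^k$ for large $k$ and $n\le k^6$. By the argument used for the second part of Theorem~\ref{main}, a positive answer to the problem would imply that $\zeta(k^6,k)=4^{k-o(k)}$. In our proof, the only exponential loss occurs in the estimate (\ref{markov}).

Two other questions remain open. We have treated only fixed $p$, and do not know how fast $p$ may tend to $0$ in Theorem~\ref{main}. For Schrijver graphs, Theorem~\ref{schr} determines the drop only up to an additive constant.

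\begin{thebibliography}{99}

\bibitem{AH} M. Alishahi, H. Hajiabolhassan, \emph{Chromatic number of random Kneser hypergraphs}, J. Combin. Theory Ser. A 154 (2018); arXiv:1607.07432.

\bibitem{BBN} J. Balogh, B. Bollob\'as, B. Narayanan, \emph{Transference for the Erd\H os--Ko--Rado theorem}, Forum Math. Sigma 3 (2015).

\bibitem{BNR} B. Bollob\'as, B. Narayanan, A. Raigorodskii, \emph{On the stability of the Erd\H os--Ko--Rado theorem}, J. Combin. Theory Ser. A 137 (2016).

\bibitem{Chen} P.-A. Chen, \emph{A new coloring theorem of Kneser graphs}, J. Combin. Theory Ser. A 118 (2011).

\bibitem{DK} P. Devlin, J. Kahn, \emph{On ``stability'' in the Erd\H os--Ko--Rado theorem}, SIAM J. Discrete Math. 30 (2016); arXiv:1502.05692.

\bibitem{Fan} K. Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. 56 (1952).

\bibitem{KS} T. Kaiser, M. Stehl\'\i k, \emph{Edge-critical subgraphs of Schrijver graphs II: The general case}, arXiv:2007.09204.

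\bibitem{KK} S. Kiselev, A. Kupavskii, \emph{Sharp bounds for the chromatic number of random Kneser graphs}, J. Combin. Theory Ser. B 157 (2022); arXiv:1810.01161.

\bibitem{Kup1} A. Kupavskii, \emph{On random subgraphs of Kneser and Schrijver graphs}, J. Combin. Theory Ser. A 141 (2016), 8--15; arXiv:1502.00699.

\bibitem{Kup2} A. Kupavskii, \emph{Random Kneser graphs and hypergraphs}, Electron. J. Combin. 25 (2018), P4.52; arXiv:1612.03868.

\bibitem{Lov} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

\bibitem{Mat} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Sch} A. Schrijver, \emph{Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch. Wisk. (3) 26 (1978), 454--461.

\end{thebibliography}
\end{document}
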